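\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\cc{\operatorname{cc}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\St{\operatorname{St}}
\newcommand\tr{\operatorname{tr}}
\newcommand\wt{\widetilde}

\title{Conjugacy classes of triangular groups modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The general linear groups over $\ZZ/p^2$ and over $\FF_p[t]/(t^2)$ have the same
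number of conjugacy classes. We show that for every odd prime~$p$, this fails
for the groups of unitriangular and of upper triangular $n \times n$ matrices as
soon as $n$ exceeds a constant multiple of $(\log p)^3$. In particular, no
polynomial in the order of the residue field, such as the one in Higman's
conjecture, counts the classes over all local rings of length two. The proof
encodes additive relations in chains of ideals in two variables. We also show
that for the upper triangular groups, the prime~$2$ is a true exception.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $B_n$ be the group scheme of invertible upper triangular $n \times n$
matrices, let $U_n$ be its unitriangular subgroup, and write $\cc(G)$ for the
number of conjugacy classes of a finite group~$G$. A conjecture going back to
Higman~\cite{higman} says that $\cc(U_n(\FF_q))$ is a polynomial in~$q$. For the
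general linear groups over finite quotients of discrete valuation rings, Onn
conjectured that the character degrees, and hence the class number, depend only
on the length of the ring and the order of its residue field~\cite{onn}.
Together, these raise the question of whether the class numbers of $U_n$
and~$B_n$ also depend only on the length and the residue field. The first case
is length two, where there are exactly two local rings with a given finite
residue field~$k$: the ring $k[t]/(t^2)$ and the ring of Witt vectors~$W_2(k)$,
which is $\ZZ/p^2$ when $k = \FF_p$. We show that the answer is already negative
in this case, in every odd characteristic:

\begin{thm}\label{thm:classes}
Let $p$ be an odd prime and let $n \geq 880 (\log_2 p)^3$. If $G$ is either
$U_n$ or~$B_n$, then for every finite field~$k$ of characteristic~$p$,
\begin{equation*}
\cc\big(G(W_2(k))\big) < \cc\big(G(k[t]/(t^2))\big).
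\end{equation*}
The same holds if $G$ is a Borel subgroup, or its unipotent radical, in one of
the split groups $\Sp_{2n}$, $\SO_{2n}$, or $\SO_{2n+1}$.
\end{thm}

In particular, $U_n(\ZZ/p^2)$ and $U_n(\FF_p[t]/(t^2))$ have non-isomorphic
complex group algebras. For the upper triangular groups, the restriction to odd
primes is necessary:

\begin{thm}\label{thm:two}
If $k$ is a finite field of characteristic~$2$, then $B_n(W_2(k))$ and
$B_n(k[t]/(t^2))$ have the same number of conjugacy classes for all~$n$.
\end{thm}

Thus, the two class numbers of~$B_n$ agree for all~$n$ if and only if $k$ has
characteristic~$2$. We prove both theorems by translating them into lifting
problems for commuting matrices. In these terms, Theorem~\ref{thm:classes} comes
from the following:

\begin{thm}\label{thm:matrices}
Let $p$ be an odd prime and let $n \geq 880 (\log_2 p)^3$. Then there are two
commuting, strictly upper triangular $n \times n$ matrices over~$\FF_p$ which do
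not lift to commuting upper triangular matrices over $W_2(k)$ for any finite
field~$k$ of characteristic~$p$.
\end{thm}

These results contrast with what happens for reductive groups. Singla proved
Onn's conjecture for $\GL_n$ in length two~\cite{singla}, and in that case the
sizes of the conjugacy classes agree as well~\cite{singla-classes}. Stasinski
and Vera-Gajardo extended the comparison of character degrees to all reductive
groups in very good characteristic~\cite{stasinski-vera}. In arbitrary length,
class numbers have been studied through their generating functions by
du~Sautoy~\cite{dusautoy} and, with an emphasis on unipotent groups, by
Rossmann~\cite{rossmann}. Berman, Derakhshan, Onn, and Paajanen showed that for
a Chevalley group, these generating functions depend only on the residue field,
provided that its characteristic is sufficiently large~\cite{bdop}.

For any fixed~$n$, the two class numbers in Theorem~\ref{thm:classes} likewise
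agree once $p$ is sufficiently large, as we recall in
Proposition~\ref{prop:count}. One might guess that $p > n$ is large enough,
because the two unitriangular groups then have nilpotency class less than~$p$,
and so their characters are described by the orbit method. However, the bound in
Theorem~\ref{thm:classes} shows that no polynomial in~$n$ is large enough:

\begin{cor}\label{cor:large}
The groups $U_n(\ZZ/p^2)$ and $U_n(\FF_p[t]/(t^2))$ have different class numbers
for every odd prime $p \leq 2^{(n/880)^{1/3}}$. In particular, for every prime
$p > 2^{24}$, they have different class numbers for some $n < p$.
\end{cor}

Our methods are specific to rings of length two. They do not decide Higman's
conjecture over fields, nor do they compare the class numbers of $\GL_n$ in
greater length. We also leave open the case of~$U_n$ in characteristic~$2$, for
the reason explained in Remark~\ref{rmk:unitriangular}.

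The proof of Theorem~\ref{thm:matrices} follows the pattern of Mn\"ev's
universality theorem~\cite{mnev} and of Vakil's applications of it~\cite{vakil}:
we encode arithmetic in a configuration, and then assemble a configuration which
forces $p$ to be zero. The size is kept small by computing~$p$ from its binary
expansion, as in Brylawski's matroids with a prescribed
characteristic~\cite{brylawski}. Our configurations are chains of ideals in
$k[x,y]$, which are related to triangular matrices by the correspondence between
nested Hilbert schemes and parabolic commuting varieties~\cite{bulois-evain}.
The main point is a short chain of complete intersections which imposes an
additive relation on the roots of a binary form, to first order in~$p$.

Universality has been used before to study Higman's conjecture. Halasi and
P\'alfy constructed pattern subgroups of~$U_n(\FF_q)$ whose class numbers are
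not polynomial in~$q$~\cite{halasi-palfy}. Pak and Soffer verified the
conjecture for $n \leq 16$, and showed that the class numbers of pattern groups
occur as terms in a recursion for $\cc(U_n(\FF_q))$~\cite{pak-soffer}. The
difficulty in passing from one such term to the whole class number is that
different terms might cancel. In our problem, every pair which fails to lift
contributes with the same sign, and so a single pair is enough. In more
variables, a single ideal of finite colength can already fail to lift
modulo~$p^2$, by examples of Zdanowicz~\cite{zdanowicz} and
Jelisiejew~\cite{jelisiejew}. In two variables, the Hilbert scheme of points is
smooth, so any obstruction has to come from the inclusions in the chain.

The remaining sections are arranged as follows. Section~\ref{sec:matrices}
reduces the comparison of class numbers to a lifting problem, and
Section~\ref{sec:chains} passes from matrices to chains of ideals. In
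Section~\ref{sec:addition}, we encode addition in such chains and prove
Theorems~\ref{thm:classes} and~\ref{thm:matrices}. Section~\ref{sec:two} deduces
Theorem~\ref{thm:two} from the non-vanishing of $K_2(\ZZ/4)$.

\section{Lifting commuting matrices}\label{sec:matrices}

In this section, we relate class numbers to lifts and give two ways of
simplifying a lift. Throughout the paper, $k$ is a finite field of
characteristic~$p$ and $W = W_2(k)$. Thus, $W/pW = k$ and $p^2 = 0$ in~$W$, and
multiplication by~$p$ identifies $k$ with~$pW$. We will repeatedly use that the
product of two multiples of~$p$ is zero.

\begin{prop}\label{prop:count}
Let $G$ be a smooth affine group scheme over~$\ZZ$. Then
\begin{equation*}
\cc\big(G(W)\big) \leq \cc\big(G(k[t]/(t^2))\big),
\end{equation*}
with equality if and only if every commuting pair in~$G(k)$ lifts to a commuting
pair in~$G(W)$. For a fixed~$G$, equality holds whenever $p$ is sufficiently
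large.
\end{prop}

\begin{proof}
Let $Z$ be an affine scheme of finite type over~$\ZZ$, and let $T$ be the
tangent space of~$Z_k$ at a point of~$Z(k)$. The lifts of this point to
$k[t]/(t^2)$ are in bijection with~$T$. Its lifts to~$W$ are the solutions of a
system of linear equations over~$k$, whose homogeneous part defines~$T$.
Therefore, the number of lifts to~$W$ is either $\lvert T \rvert$ or zero.

When $Z = G$, every point lifts by smoothness, so the two groups in the
statement have the same order. The number of commuting pairs in a finite group
is its order times its class number. Thus, we get both the inequality and the
criterion for equality by taking $Z \subset G \times G$ to be the scheme of
commuting pairs.

For the last statement, we partition the generic fiber of this scheme into
finitely many smooth, locally closed subvarieties. After inverting an integer,
these extend to smooth subschemes which cover~$Z$. If $p$ does not divide that
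integer, then every $k$-point of~$Z$ lies on one of these subschemes and so it
lifts to~$W$.
\end{proof}

Suppose that each standard basis vector of~$k^n$ has been assigned an integer
degree. Then any $n \times n$ matrix over $k$ or~$W$ is a sum of homogeneous
parts, where the part of degree~$d$ consists of the entries which raise degrees
by~$d$.

\begin{lem}\label{lem:homogeneous}
Let $X$ and~$Y$ be matrices over~$k$ which are homogeneous of degrees $d$
and~$e$. If $\wt X$ and~$\wt Y$ are commuting lifts to~$W$, then so are their
homogeneous parts of degrees $d$ and~$e$ respectively.
\end{lem}

\begin{proof}
Let $X'$ and~$Y'$ be these parts. Then $\wt X = X' + pU$ and $\wt Y = Y' + pV$,
where $U$ has no part of degree~$d$ and $V$ has no part of degree~$e$. We have
\begin{equation*}
0 = [\wt X, \wt Y] = [X', Y'] + p\big([U, Y] + [X, V]\big),
\end{equation*}
and the part of degree $d+e$ on the right is $[X', Y']$.
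\end{proof}

We next consider restriction of scalars. If $k_0$ is an extension of~$\FF_p$ of
degree~$d$, then a choice of basis gives a ring homomorphism~$\iota$ from~$k_0$
to the $d \times d$ matrices over~$\FF_p$. For an $n \times n$ matrix~$X$
over~$k_0$, we write $\iota(X)$ for the $dn \times dn$ matrix obtained by
applying~$\iota$ to every entry.

\begin{lem}\label{lem:scalars}
Let $X_1, \ldots, X_s$ be commuting matrices over a subfield~$k_0$ of~$k$. If
$\iota(X_1), \ldots, \iota(X_s)$ have commuting lifts to~$W$, then so do $X_1,
\ldots, X_s$. If the former lifts are upper triangular, then the latter can be
taken to be upper triangular.
\end{lem}

\begin{proof}
Over~$k$, the matrices in $\iota(k_0)$ can be simultaneously diagonalized, in
such a way that the first diagonal entry of $\iota(a)$ is~$a$. We lift the
change of basis to~$W$ and apply it in each of the $n$ blocks. This preserves
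the property of being block upper triangular.

Now we assign degree~$j$ to the $j$th basis vector in each block. The matrices
$\iota(X_i)$ are then homogeneous of degree~$0$, so by
Lemma~\ref{lem:homogeneous}, we can assume that their lifts are as well.
Restricting to the span of the basis vectors of degree~$1$ gives commuting lifts
of the~$X_i$. The restriction of a block upper triangular matrix is upper
triangular.
\end{proof}

\section{Chains of ideals}\label{sec:chains}

In this section, we construct commuting matrices from chains of ideals, and we
show how to combine several chains into one. We set $S = k[x,y]$ and $\wt S =
W[x,y]$. All ideals are homogeneous, and a lift of a form always means a form of
the same degree.

\begin{defn}
A \emph{chain} is a sequence of ideals $I_0 \subset I_1 \subset \cdots \subset
I_s = S$ such that $S/I_0$ has finite dimension, which we call the
\emph{colength} of the chain. A \emph{lift} of an ideal $I \subset S$ is an
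ideal $\wt I \subset \wt S$ whose image in~$S$ is~$I$ and such that $\wt S/\wt
I$ is a free $W$-module. A \emph{lift} of a chain consists of lifts of its
ideals which satisfy the same inclusions.
\end{defn}

If $\wt I$ is a lift of~$I$, then $\wt I/p \wt I = I$ by freeness. Therefore,
any elements of~$\wt I$ whose reductions generate~$I$ are generators of~$\wt I$,
by Nakayama's lemma for the nilpotent ideal~$(p)$.

\begin{lem}\label{lem:chain-matrices}
For any chain of colength~$n$, there are commuting, strictly upper triangular
$n \times n$ matrices $X$ and~$Y$ over~$k$ with the following property: if $k'$
is a finite extension of~$k$, and $X$ and~$Y$ lift to commuting upper triangular
matrices over $W_2(k')$, then the base change of the chain to~$k'$ has a lift.
\end{lem}

\begin{proof}
By refining the chain to a graded composition series, we find a homogeneous
basis $v_1, \ldots, v_n$ of $S/I_0$ such that each $I_j/I_0$ is spanned by an
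initial segment of the basis, the last vector is $v_n = 1$, and multiplication
by $x$ and~$y$ is given by strictly upper triangular matrices $X$ and~$Y$. These
properties are preserved by base change, so we can assume that $k' = k$.

Suppose that $X$ and~$Y$ have commuting upper triangular lifts. By
Lemma~\ref{lem:homogeneous}, we can take the lifts to be homogeneous of
degree~$1$. They make $W^n$ into a graded $\wt S$-module, which is generated by
the last basis vector by Nakayama's lemma. Each initial segment of the basis
spans a graded submodule with free quotient. The preimages of these submodules
under the surjection $\wt S \rightarrow W^n$ give a lift of the chain.
\end{proof}

In order to impose several conditions on the same form~$f$, we need to join
chains in a way that makes their lifts share a single lift of~$f$. We do this by
replacing an ideal~$J$ with $(f) + hJ$, which is the basic double link of
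liaison theory~\cite{lazarsfeld-rao}.

\begin{lem}\label{lem:concatenation}
Let $f$ and~$h$ be coprime forms of positive degree, and suppose we are given
$r \geq 1$ chains, all of whose ideals contain $f$ and~$h$. Then there is a
chain of colength $r \deg f \deg h$ such that, if it has a lift, then there
exist a lift~$\wt f$ of~$f$ and a lift of each of the given chains, all of whose
ideals contain~$\wt f$. The construction commutes with extensions of~$k$.
\end{lem}

\begin{proof}
We number the chains from $0$ to~$r-1$, and replace each ideal~$J$ of the $i$th
chain by $(f) + h^i J$. Since $J$ contains~$h$, we have
\begin{equation*}
(f, h^{i+1}) \subset (f) + h^i J \subset (f, h^i).
\end{equation*}
Thus, these ideals together with $(f, h^r)$ form a single chain, and its
colength is $r \deg f \deg h$.

Suppose that this chain has a lift, and choose a lift~$\wt f$ of~$f$ in its
smallest ideal. We fix~$i$, let $\wt K$ be the lift of $K = (f, h^i)$, and
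choose a lift $u \in \wt K$ of~$h^i$, so that $\wt K = (\wt f, u)$. For an
ideal~$J$ of the $i$th chain, let $\wt I$ be the lift of $I = (f) + h^i J$, and
define $\wt J = (\wt I : u)$. These ideals contain~$\wt f$ and satisfy the
required inclusions, so we only need to check that $\wt J$ is a lift of~$J$.

Multiplication by~$u$ gives an isomorphism $\wt S/\wt J \rightarrow \wt K/\wt
I$. The target is the kernel of the surjection $\wt S/\wt I \rightarrow \wt
S/\wt K$ of free $W$-modules, so it is free and its reduction modulo~$p$ is
$K/I$. It follows that the image of~$\wt J$ in~$S$ is $(I : h^i)$. This equals
$J$, because $J$ contains~$f$ and $h$ is not a zero divisor modulo~$f$.
\end{proof}

\section{Encoding addition}\label{sec:addition}

In this section, $p$ is odd. We construct a chain whose lifts preserve an
additive relation among the roots of a form, and then use a series of such
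relations to prove Theorem~\ref{thm:matrices}.

\begin{defn}
An \emph{additive triple} consists of elements $\alpha$, $\beta$, and~$\gamma$
of~$k$ such that $\alpha + \beta + \gamma = 0$ and the six elements $\pm
\alpha$, $\pm \beta$, and $\pm \gamma$ are distinct.
\end{defn}

Let $\Sigma$ be a set of non-zero elements of~$k$ with $-\Sigma = \Sigma$, and
let
\begin{equation*}
f_\Sigma = \prod_{\sigma \in \Sigma} (x - \sigma y).
\end{equation*}
By Hensel's lemma, any lift of~$f_\Sigma$ is a unit times $\prod (x - R(\sigma)
y)$, for unique lifts $R(\sigma) \in W$ of the elements~$\sigma$. We define the
\emph{root function} of the lift to be
\begin{equation*}
\phi \colon \Sigma \rightarrow W, \qquad
\phi(\sigma) = \frac{R(\sigma) - R(-\sigma)}{2}.
\end{equation*}
Then $\phi(\sigma)$ is again a lift of~$\sigma$, and $\phi(-\sigma) =
-\phi(\sigma)$.

Given an additive triple, we set
\begin{align*}
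g &= (x^2 - \alpha^2 y^2)(x^2 - \beta^2 y^2)(x^2 - \gamma^2 y^2), \\
C &= x^3 + (\alpha\beta + \beta\gamma + \gamma\alpha) x y^2.
\end{align*}
Since $\alpha + \beta + \gamma = 0$, the product $(x - \alpha y)(x - \beta y)(x
- \gamma y)$ is $C - \alpha\beta\gamma y^3$, and changing the signs of the roots
gives $C + \alpha\beta\gamma y^3$. Therefore,
\begin{equation}\label{eq:square}
g = C^2 - (\alpha\beta\gamma)^2 y^6,
\end{equation}
and for any integer $e > 6$, we have a chain
\begin{equation}\label{eq:chain}
(g, y^e) \subset (C, y^6) \subset (C, y^5) \subset \cdots \subset (C, y)
\subset S.
\end{equation}

\begin{lem}\label{lem:addition}
Suppose that the chain~\eqref{eq:chain} has a lift, and let $\wt g$ be a lift
of~$g$ in its smallest ideal. Then the root function~$\phi$ of~$\wt g$ satisfies
$\phi(\alpha) + \phi(\beta) + \phi(\gamma) = 0$.
\end{lem}

\begin{proof}
We scale $\wt g$ so that the coefficient of~$x^6$ is~$1$. The first step is to
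show that $\wt g$ satisfies an equation similar to~\eqref{eq:square}. Let $J_j$
be the lift of $(C, y^j)$, for $1 \leq j \leq 6$. We choose a lift $\wt C \in
J_6$ of~$C$ and lifts $P_j \in J_j$ of~$y^j$. Since $\wt C$ belongs to all of
the~$J_j$, we have $J_j = (\wt C, P_j)$.

For $2 \leq j \leq 6$, the inclusion $J_j \subset J_{j-1}$ gives a linear
form~$\ell_j$ such that $P_j \equiv \ell_j P_{j-1}$ modulo~$\wt C$. Because $C$
is a cubic coprime to~$y$, the reduction of~$\ell_j$ modulo~$p$ must be~$y$. If
we set $\ell_1 = P_1$, then $J_6 = (\wt C, \ell_1 \cdots \ell_6)$. This ideal
contains~$\wt g$, so
\begin{equation}\label{eq:lifted-square}
\wt g = \wt C A + c\, \ell_1 \cdots \ell_6
\end{equation}
for a cubic~$A$ and a constant $c \in W$. Comparing the reduction of this
equation with~\eqref{eq:square}, and using that $C$ does not divide~$y^6$, we
see that $A$ is also a lift of~$C$.

The second step is to take the even part of~\eqref{eq:lifted-square}, meaning
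the sum of the terms with an even power of~$x$. For each root~$\sigma$, we can
write $R(\pm\sigma) = \pm\phi(\sigma) + \epsilon$, where $\epsilon$ is a
multiple of~$p$, and then
\begin{equation*}
(x - R(\sigma) y)(x - R(-\sigma) y) = x^2 - \phi(\sigma)^2 y^2 - 2 \epsilon xy.
\end{equation*}
Thus, if we let $\lambda$, $\mu$, and~$\nu$ denote $\phi(\alpha)$,
$\phi(\beta)$, and~$\phi(\gamma)$, then the even part of~$\wt g$ is
$(x^2 - \lambda^2 y^2)(x^2 - \mu^2 y^2)(x^2 - \nu^2 y^2)$.

On the other side of~\eqref{eq:lifted-square}, the coefficient of~$x$ in
each~$\ell_j$ is a multiple of~$p$, so the even part of $\ell_1 \cdots \ell_6$
is a multiple of~$y^6$. Since $C$ is odd, the even parts of $\wt C$ and~$A$ are
multiples of~$p$, and so the even part of $\wt C A$ is the product of their odd
parts. These odd parts are congruent modulo~$p$, which means that their product
is the square of their average. Writing this average as $b_0 x^3 + b_1 x y^2$,
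we conclude that
\begin{equation*}
(x^2 - \lambda^2 y^2)(x^2 - \mu^2 y^2)(x^2 - \nu^2 y^2)
= (b_0 x^3 + b_1 x y^2)^2 + c' y^6
\end{equation*}
for some $c' \in W$.

Finally, the coefficients of $x^6$, $x^4 y^2$, and $x^2 y^4$ give
\begin{equation*}
b_0^2 = 1, \qquad
2 b_0 b_1 = -(\lambda^2 + \mu^2 + \nu^2), \qquad
b_1^2 = \lambda^2 \mu^2 + \mu^2 \nu^2 + \nu^2 \lambda^2.
\end{equation*}
Eliminating $b_0$ and~$b_1$, we get
\begin{align*}
0 &= (\lambda^2 + \mu^2 + \nu^2)^2
- 4(\lambda^2 \mu^2 + \mu^2 \nu^2 + \nu^2 \lambda^2) \\
&= (\lambda + \mu + \nu)(\lambda - \mu - \nu)(\lambda - \mu + \nu)
(\lambda + \mu - \nu).
\end{align*}
The last three factors reduce to $2\alpha$, $-2\beta$, and~$-2\gamma$, so they
are units, and therefore $\lambda + \mu + \nu = 0$.
\end{proof}

We can now impose any number of additive relations at once.

\begin{prop}\label{prop:encoding}
Let $\Sigma$ be a set of $w$ non-zero elements of~$k$ with $-\Sigma = \Sigma$,
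and suppose we are given $r \geq 1$ additive triples in~$\Sigma$. Then there are
commuting, strictly upper triangular matrices $X$ and~$Y$ over~$k$, of size
$rw(w+1)$, with the following property. If they lift to commuting upper
triangular matrices over $W_2(k')$, for a finite extension~$k'$ of~$k$, then
there is a function $\phi \colon \Sigma \rightarrow W_2(k')$ such that:
\begin{enumerate}
\item $\phi(\sigma)$ is a lift of~$\sigma$ and $\phi(-\sigma) = -\phi(\sigma)$
for all $\sigma \in \Sigma$.
\item $\phi(\alpha) + \phi(\beta) + \phi(\gamma) = 0$ for each of the given
triples.
\end{enumerate}
\end{prop}

\begin{proof}
For each triple, we form the chain~\eqref{eq:chain} with $e = w+1$. All of these
ideals contain the coprime forms $f = f_\Sigma$ and $h = y^{w+1}$.
Lemma~\ref{lem:concatenation} combines them into a chain of colength $rw(w+1)$,
and we take $X$ and~$Y$ to be the corresponding matrices from
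Lemma~\ref{lem:chain-matrices}.

Suppose that $X$ and~$Y$ lift, and replace $k$ by~$k'$. By the same two lemmas,
there is a lift~$\wt f$ of~$f$, together with a lift of each of the $r$ chains
whose ideals contain~$\wt f$. We let $\phi$ be the root function of~$\wt f$,
which satisfies~(1). For a given triple, the lift of $(g, y^{w+1})$ is generated
by a lift~$\wt g$ of~$g$ and a form of degree $w+1$. Since $\wt f$ has
degree~$w$, it is a multiple of~$\wt g$. Thus, the root function of~$\wt g$ is
the restriction of~$\phi$, and (2) follows from Lemma~\ref{lem:addition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
The binary expansion of~$p$ gives a sequence of integers
\begin{equation*}
1 = a_0 < a_1 < \cdots < a_m = p,
\end{equation*}
with $2 \leq m \leq 2 \log_2 p$, in which each term is obtained from the
previous one either by doubling or by adding~$1$. Thus, for $1 \leq i \leq m$,
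we have $a_i = a_{i-1} + a_{j(i)}$, where $j(i)$ is either $i-1$ or~$0$.

We work over $\FF_{p^2}$ and choose an element~$\theta$ which is not in~$\FF_p$.
Let $\Sigma$ consist of the elements $\pm a_i$ for $0 \leq i < m$, and
$\pm(\theta + a_i)$ for $0 \leq i \leq m$. This set has at most $4m+2$ elements,
all non-zero, and it contains $\theta = \theta + a_m$. We consider the $2m$
triples
\begin{align*}
&(\theta,\ a_i,\ -\theta - a_i) && \text{for } 0 \leq i < m, \\
&(\theta + a_{i-1},\ a_{j(i)},\ -\theta - a_i) && \text{for } 1 \leq i \leq m.
\end{align*}
Each of these has the form $(\theta + s,\, s',\, -\theta - s - s')$, with $s$
and~$s'$ in~$\FF_p$ and $s' \neq 0$. Since $p$ is odd, the cosets $\FF_p$,
$\theta + \FF_p$, and $-\theta + \FF_p$ are distinct, and so these are all
additive triples.

We claim that no function~$\phi$ satisfies the conclusion of
Proposition~\ref{prop:encoding}. Such a function would have
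\begin{align*}
\phi(\theta + a_i) &= \phi(\theta) + \phi(a_i) && \text{for } 0 \leq i < m, \\
\phi(\theta + a_i) &= \phi(\theta + a_{i-1}) + \phi(a_{j(i)})
&& \text{for } 1 \leq i \leq m.
\end{align*}
By induction, $\phi(a_i) = a_i \phi(1)$ for $i < m$. The second equation for $i
= m$ then reads $\phi(\theta) = \phi(\theta) + p\, \phi(1)$. This is impossible,
because $\phi(1)$ is a unit and $p$ is non-zero in the Witt vectors.

Therefore, the matrices $X$ and~$Y$ from Proposition~\ref{prop:encoding} have no
commuting upper triangular lifts over any finite extension of~$\FF_{p^2}$. Their
restrictions of scalars $\iota(X)$ and~$\iota(Y)$ are commuting, strictly upper
triangular matrices over~$\FF_p$. By Lemma~\ref{lem:scalars}, these have no
commuting upper triangular lifts to $W_2(k)$ when $k$ contains $\FF_{p^2}$. The
same follows for every~$k$, since a lift over one field gives a lift over its
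extensions. The size of $\iota(X)$ and~$\iota(Y)$ is at most
\begin{equation*}
4m(4m+2)(4m+3) \leq 110 m^3 \leq 880 (\log_2 p)^3.
\end{equation*}
To reach size~$n$, we append zero rows and columns. The resulting pair still has
no lift, because the upper left corners of commuting upper triangular matrices
commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $X$ and~$Y$ be as in Theorem~\ref{thm:matrices}. Then $1+X$ and $1+Y$ are a
commuting pair in $U_n(k)$ which does not lift to a commuting pair in $B_n(W)$,
and so Proposition~\ref{prop:count} gives the strict inequality for both $U_n$
and~$B_n$.

Each of the groups $\Sp_{2n}$, $\SO_{2n}$, and $\SO_{2n+1}$ has a parabolic
subgroup with Levi factor $\GL_n$. Projection to this factor retracts a Borel
subgroup onto~$B_n$, and its unipotent radical onto~$U_n$. Thus, the same pair
has no commuting lift in these groups either, and Proposition~\ref{prop:count}
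applies again.
\end{proof}

The first statement of Corollary~\ref{cor:large} is a rearrangement of the bound
in Theorem~\ref{thm:classes}. The second holds because $880 (\log_2 p)^3 \leq p
- 1$ for $p > 2^{24}$.

\begin{ex}
We have not tried to optimize the constant, and for a particular prime, fewer
triples may be enough. For $p = 3$, we can take $\Sigma = \FF_9 \setminus
\{0\}$, so that $f_\Sigma = x^8 - y^8$, together with the three triples $(\theta
+ s,\, 1,\, -\theta - s - 1)$ for $s \in \FF_3$. The sum of the three resulting
relations is $3\phi(1) = 0$. Proposition~\ref{prop:encoding} gives matrices of
size $216$ over~$\FF_9$, and so $U_n(\ZZ/9)$ has fewer conjugacy classes than
$U_n(\FF_3[t]/(t^2))$ for all $n \geq 432$.
\end{ex}

\section{Characteristic two}\label{sec:two}

In this section, we prove Theorem~\ref{thm:two}. We record the flag preserved by
a pair of triangular matrices as a third matrix, and show that in
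characteristic~$2$, three commuting invertible matrices always lift.

Recall that the stable Steinberg group $\St(\ZZ/4)$, with generators
$x_{ij}(a)$, is a central extension of $\SL(\ZZ/4)$ by $K_2(\ZZ/4)$. We use the
following result of Dennis and Stein~\cite{dennis-stein}, for which see
also~\cite[Sec.~III.5]{weibel}: the group $K_2(\ZZ/4)$ has order~$2$, and its
non-trivial element $z = \{-1,-1\} = \langle 2, 2 \rangle$ is the commutator of
$x_{12}(2)$ and $x_{21}(2)$.

\begin{lem}\label{lem:commutator}
Let $N \geq 3$, and let $A$ and~$B$ be $N \times N$ matrices of trace zero
over~$\FF_2$. Then the commutator of any preimages of $1 + 2A$ and $1 + 2B$ in
$\St(\ZZ/4)$ is $z^{\tr(AB)}$.
\end{lem}

\begin{proof}
The matrices $1 + 2A$ and $1 + 2B$ commute, so the commutator has the form
$z^{\tr(AB) + \omega(A,B)}$, where $\omega(A,B) \in \FF_2$ does not depend on
the preimages. The function~$\omega$ is bilinear and invariant under conjugation
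by $\SL_N(\FF_2)$, and we need to show that it is zero.

Let $E_{ij}$ denote the matrix units. Since $2 \cdot 2 = 0$, the Steinberg
relations show that $x_{ij}(2)$ commutes with $x_{i'j'}(2)$ unless $(i',j') =
(j,i)$. In that case the commutator is~$z$, by the result quoted above and
invariance under permutations. Thus, $\omega$ vanishes on any pair of
off-diagonal matrix units.

Now let $H$ be a diagonal matrix of trace zero, let $i$, $j$, and~$s$ be
distinct, and set $g = 1 + E_{sj}$. Then $g E_{is} g^{-1} = E_{is} + E_{ij}$,
and $g^{-1} H g - H$ is a multiple of~$E_{sj}$. By invariance,
\begin{equation*}
\omega(E_{is} + E_{ij}, H) = \omega(E_{is}, g^{-1} H g) = \omega(E_{is}, H),
\end{equation*}
so $\omega(E_{ij}, H) = 0$. Therefore, $\omega(E_{ij}, B) = 0$ for all~$B$ and
all $i \neq j$. The conjugates of these matrix units span the matrices of trace
zero, and so $\omega = 0$.
\end{proof}

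\begin{prop}\label{prop:triples}
If $k$ has characteristic~$2$, then any three commuting invertible matrices
over~$k$ lift to commuting matrices over~$W$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:scalars}, we can assume that $k = \FF_2$. The three matrices
define a homomorphism~$\rho$ from $\Pi = \ZZ^3$ to $\GL_N(\FF_2) =
\SL_N(\FF_2)$. We write $\Pi$ multiplicatively and let it act by conjugation on
the space~$M$ of all $N \times N$ matrices over~$\FF_2$. For each $a \in \Pi$,
we choose a lift $\wt\rho(a) \in \SL_N(\ZZ/4)$ of $\rho(a)$, and we define
$o(a,b) \in M$ by
\begin{equation*}
\wt\rho(a)\, \wt\rho(b)\, \wt\rho(ab)^{-1} = 1 + 2\, o(a,b).
\end{equation*}
Then $o$ is a $2$-cocycle whose values have trace zero, and $\rho$ lifts to a
homomorphism to $\GL_N(\ZZ/4)$ if and only if the class of~$o$ in $H^2(\Pi, M)$
is zero~\cite[Ch.~IV]{brown}. The trace form identifies $M$ with its dual, so by
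Poincar\'e duality for the $3$-torus, the cup product
\begin{equation*}
H^1(\Pi, M) \times H^2(\Pi, M) \rightarrow H^3(\Pi, \FF_2) = \FF_2
\end{equation*}
is a perfect pairing. Thus, it is enough to show that for every
$1$-cocycle~$\eta$ with values in~$M$, the cocycle
\begin{equation*}
(\eta \cup o)(a,b,c) = \tr\big(\eta(a)\, (a \cdot o(b,c))\big)
\end{equation*}
is a coboundary. Replacing $\wt\rho$ and~$\eta$ by the block diagonal matrices
$\wt\rho \oplus 1 \oplus 1$ and $\eta \oplus \tr\eta \oplus 0$ does not change
this cocycle. Therefore, we can assume that $N \geq 3$ and that the values
of~$\eta$ have trace zero.

We choose preimages $s(a)$ of $\wt\rho(a)$ and $u(a)$ of $1 + 2\eta(a)$ in
$\St(\ZZ/4)$, and set $s'(a) = u(a) s(a)$. We also define
\begin{equation*}
e(a,b) = s(a) s(b) s(ab)^{-1}, \qquad e'(a,b) = s'(a) s'(b) s'(ab)^{-1}.
\end{equation*}
Since $\eta$ is a cocycle, both of these are preimages of $1 + 2\, o(a,b)$, and
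so $e'(a,b) = z^{\kappa(a,b)} e(a,b)$ for some $\kappa(a,b) \in \FF_2$. By
associativity,
\begin{equation}\label{eq:associativity}
e(a,b)\, e(ab, c) = \big(s(a)\, e(b,c)\, s(a)^{-1}\big)\, e(a, bc),
\end{equation}
and the same identity holds for $e'$ and~$s'$. The factor in parentheses is a
preimage of $1 + 2(a \cdot o(b,c))$. By Lemma~\ref{lem:commutator}, conjugating
it by $u(a)$ multiplies it by $z^{(\eta \cup o)(a,b,c)}$. Since $z \neq 1$,
comparing the two versions of~\eqref{eq:associativity} gives
\begin{equation*}
\kappa(a,b) + \kappa(ab, c)
= \kappa(b,c) + (\eta \cup o)(a,b,c) + \kappa(a, bc).
\end{equation*}
Thus, $\eta \cup o$ is the coboundary of~$\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Proposition~\ref{prop:count}, we need to lift any commuting pair $X$ and~$Y$
in $B_n(k)$. Let $V_j \subset k^n$ be the span of the first $j$ basis vectors,
and form the graded vector space $V_1 \oplus \cdots \oplus V_n$, with $V_j$ in
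degree~$j$. The matrices $X$ and~$Y$ act on each summand. We let $Z$ be the
operator of degree~$1$ which is the inclusion $V_j \rightarrow V_{j+1}$ for $j <
n$ and is zero on~$V_n$. Then $X$, $Y$, and $1 + Z$ are commuting invertible
operators.

By Proposition~\ref{prop:triples} and Lemma~\ref{lem:homogeneous}, there are
commuting lifts $\wt X$, $\wt Y$, and~$\wt Z$ on $W^1 \oplus \cdots \oplus W^n$,
which are homogeneous of degrees $0$, $0$, and~$1$. Each map $\wt Z \colon W^j
\rightarrow W^{j+1}$ is a split injection, because it is injective modulo~$p$.
Thus, the submodules $\wt Z^{n-j}(W^j)$ form a complete flag of direct summands
in~$W^n$, which lifts the standard flag and is preserved by $\wt X$ and~$\wt Y$.
We choose a basis of~$W^n$ which is adapted to this flag and lifts the standard
basis. In this basis, the restrictions of $\wt X$ and~$\wt Y$ to~$W^n$ are
commuting lifts of $X$ and~$Y$ in $B_n(W)$.
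\end{proof}

\begin{rmk}\label{rmk:unitriangular}
If $X$ and~$Y$ are unitriangular, then the diagonal entries of the lifts above
are only known to be congruent to~$1$ modulo~$2$. For this reason, the proof
does not apply to~$U_n$, and we do not know whether $U_n(\ZZ/4)$ and
$U_n(\FF_2[t]/(t^2))$ have the same class number for every~$n$.
\end{rmk}

\end{document}
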